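# Approximate Capacity of Uplink Cloud Radio Access Networks with Multihop Fronthaul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $K$ users heard by $L$ base stations that reach a central processor through one another, over rate-limited links arranged in a chain, a tree, or a ring. Existing strategies either route quantized observations or requantize a running estimate at each hop. Both can fall short of the cut-set bound by order $\log L$ bits per user. We propose a lattice architecture that comes within $\frac12\log\frac{\log L}{\log\log L}+2.5$ bits per user of the cut-set bound, for every channel matrix, whenever the base stations share a common bottleneck. A converse for arbitrary codes shows that this gap is the best possible up to an additive constant. For a long chain with i.i.d. Gaussian fading and $K\le\sqrt L$, we determine the outage capacity to within an absolute constant at all powers and link rates, and to within $o(1)$ at any fixed power.

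## I. Introduction

In an uplink cloud radio access network (C-RAN), base stations (BSs) describe their observations to a central processor (CP), which decodes all users. Most of the theory assumes a star fronthaul, with one dedicated link per BS. For the star, compress-and-forward [1] is within $\frac12\log(eL)$ bits per user of the cut-set bound [2]. El Bakoury and Nazer [3] showed that lattice quantization with integer-forcing is also within a constant gap of the outage capacity, with a constant that grows with the size of the network. In that setting, lattices compete with Wyner-Ziv compression mainly on complexity.

Large deployments often cannot give each BS its own link, so the BSs must forward one another's data. The extreme case is the daisy chain, or radio stripe. With ideal links, sequential combining along a chain is as good as centralized processing [4]. For links of finite capacity, Park, Simeone, Sahin and Shamai [5] proposed two strategies: route the quantization indices, or decompress, combine and recompress at each hop. These were refined in [6]–[8]. Routing spends the fronthaul on $L$ independent noises, and recompression accumulates distortion [9], [10]. To our knowledge, no capacity approximation with a gap of smaller order than $\log L$ per user is known, even for a chain.

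In this paper, we show that lattice structure removes almost all of this loss, and that what remains is unavoidable. The underlying principle is to split each BS's contribution to a linear combination into a *remainder* and an integer *carry*. Remainders cost about $\frac12\log L$ bits per link, but they need only travel a short way. Carries are added to a linear hash, which crosses any number of hops without distortion. The hash descends from Körner-Marton coding [11], its lattice version [12], and integer-forcing source coding [13]. Passing the remainder along is the error feedback of sigma-delta conversion. We add a randomized elimination procedure that, for any channel matrix, selects a few short combinations that retain nearly all of the information.

We prove three main results.

1. For every fronthaul with a common bottleneck and every channel matrix, the capacity region is within $\frac12\log\frac{\log L}{\log\log L}+2.5$ bits per user of the cut-set bound (Theorem 1).
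2. On a chain, no code improves on this worst-case gap by more than a constant (Theorems 2 and 3).
3. For a chain with Gaussian fading, power $P$, and link capacity $c$ per user, the symmetric capacity is, to within an absolute constant,
$$\min\Big\{c,\ \tfrac12\log\Big(1+LP\min\Big\{1,\frac{2c}{\log L}\Big\}\Big)\Big\}.$$
At fixed $P$ it is $\min\{c,\frac12\log(1+LP)\}+o(1)$ (Theorem 4). Thus links that can carry only the decoded messages asymptotically suffice for the full gain of an $L$-antenna receiver.

The converse builds on two earlier ideas. The first is the information measure with which Braverman, Garg and Woodruff [14] bounded the memory needed to compute the majority of a stream. The second is the transportation approach to relay converses of Bai, Wu and Özgür [15], which followed [16].

### A. Paper Organization

Section II defines the model, and Section III evaluates the conventional strategies on an example. Section IV develops lattice in-network combining, from which Section V builds the architecture. Section VI proves the converse, Section VII treats Gaussian fading, and Section VIII concludes.

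### B. Notation

Logarithms are base $2$, and $\ln$ is the natural logarithm. We write $[j]=\{1,\dots,j\}$ and $R(\mathcal S)=\sum_{k\in\mathcal S}R_k$. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm. The columns of $\mathbf H$ indexed by $\mathcal S$ form $\mathbf H_{\mathcal S}$.

## II. Problem Statement

### A. System Model

User $k\in[K]$ maps an independent uniform message of rate $R_k$ to a length-$T$ codeword of energy at most $TP$. At time $t$, the $L$ BSs observe the entries of
$$\mathbf y(t)=\mathbf H\mathbf x(t)+\mathbf z(t),$$
where $\mathbf H\in\mathbb R^{L\times K}$ and the noise is i.i.d. $\mathcal N(0,1)$.

The fronthaul is a directed graph on the BSs and the CP. A link of capacity $C_e$ carries at most $TC_e$ bits per block, and each message is an arbitrary function of what its sender has observed and received. In particular, the BSs may know the codebooks. A rate tuple is achievable if the CP can decode all messages with error probability tending to zero.

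**Definition 1.** The fronthaul has a *common bottleneck* $C$ if the links entering the CP have total capacity $C$, and the maximum flow from every BS to the CP equals $C$.

The basic example is the *chain* $1\to2\to\dots\to L\to\text{CP}$ with all capacities equal to $C$. Other examples, with equal link capacities, are a tree joined to the CP by one link, a bidirectional ring, and a bidirectional grid with the CP at a corner.

Every achievable tuple lies in the cut-set region
$$R([K])\le C,\qquad R(\mathcal S)\le I_{\mathcal S}\triangleq\tfrac12\log\det(\mathbf I+P\mathbf H_{\mathcal S}^{\mathsf T}\mathbf H_{\mathcal S})\quad\text{for all }\mathcal S\subseteq[K].\tag{1}$$

### B. Channel State Information

Let $R^*(\mathbf H)$ be the symmetric capacity when all nodes know $\mathbf H$. Our converse applies to this quantity. Our schemes use $\mathbf H$ only at the BSs and the CP, since the users draw their codebooks from Gaussian ensembles that do not depend on $\mathbf H$. They therefore apply to slow fading without transmitter channel knowledge. Following [3], we compare the outage probability $p_{\rm scheme}(R)=\mathbb P(R_{\rm scheme}(\mathbf H)<R)$ with $p_{\rm optimal}(R)=\mathbb P(R^*(\mathbf H)<R)$.

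## III. Conventional Multihop Compression

Take a chain with one user, unit gains, $P=1$, and $C=\frac12\log(1+L)$. The cut-set bound equals $C$.

### A. Multiplex-and-Forward

Suppose BS $\ell$ uses a Gaussian test channel with distortion $d_\ell$, and the indices are routed to the CP. Even with binning, the last link requires $\sum_\ell\frac12\log(1+1/d_\ell)\le C$. The signal-to-noise ratio (SNR) at the CP is then
$$\sum_\ell\frac1{1+d_\ell}\le\sum_\ell\ln(1+1/d_\ell)\le\ln(1+L),$$
so the rate is $O(\log\log L)$.

### B. Sequential Recompression

Suppose instead that each BS combines its observation with the incoming estimate, and requantizes through a Gaussian test channel of rate $C$. The SNR after hop $\ell$ satisfies $1/\gamma_\ell\ge1/(1+\gamma_{\ell-1})+1/L$. Induction gives $\gamma_\ell\le\sqrt L$, so the rate is at most $\frac12\log(1+\sqrt L)$, about half of $C$.

The scheme of Section VII attains $C-o(1)$ on this example.

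## IV. Lattice In-Network Combining

In this section the fronthaul is a tree directed toward the CP, and $N=\lceil\sqrt L\rceil$.

### A. Remainders and Carries

The *span* of a set of BSs is the set of links in the smallest subtree containing it. A *combiner* is a vector $\mathbf a\in\mathbb R^L$, and its span is the span of its support.

**Lemma 1.** For any combiner $\mathbf a$, the nodes can compute integers $u_\ell$, called carries, by sending $\log N$ bits on each link of its span, such that
$$q\triangleq\sum_\ell u_\ell=\mathbf a^{\mathsf T}\mathbf y+e,\qquad \mathbb E[e\mid\mathbf x,\mathbf y]=0,\qquad \mathbb E[e^2\mid\mathbf x,\mathbf y]\le\tfrac12 .$$
The errors of different combiners are independent given $(\mathbf x,\mathbf y)$. Moreover,
$$H(q\mid\mathbf x)\le\tfrac12\log\big(2\pi e(\|\mathbf a\|^2+\tfrac7{12})\big).\tag{2}$$

*Proof:* BS $\ell$ computes $k_\ell=\lfloor Na_\ell y_\ell+\xi_\ell\rfloor$, with a private dither $\xi_\ell$ uniform on $[0,1)$. Each node of the subtree adds the incoming remainders to its own $k_\ell$, which is zero at the CP. The top node of the subtree also adds a dither $\xi_0$ uniform on $\{0,\dots,N-1\}$. Each node writes its sum as $Nu_\ell+r_\ell$ with $0\le r_\ell<N$, and all but the top node forward $r_\ell$.

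The remainders telescope, so $q=\lfloor(\sum_\ell k_\ell+\xi_0)/N\rfloor$. Each rounding is conditionally unbiased with variance at most $1/4$. Hence the variance of $e$ is at most $L/(4N^2)+1/4\le1/2$. Different combiners use independent dithers. Finally, an integer variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$, which gives (2). ∎

### B. Hashing the Carries

No node knows $q$, but any linear function of it can be accumulated along the tree. A *schedule* consists of a finite time-sharing variable $Q$ and, for each value of $Q$, lists of combiners called *banks* $1,\dots,D$. Let $\mathbf q_d$ be the vector of outputs of bank $d$. We will need only $D\le2$.

**Codebook.** The users draw i.i.d. Gaussian codebooks with variance slightly below $P$. Our estimates are continuous in the power, so we write $P$ for this variance. The BSs and the CP share an i.i.d. sequence $Q(1),\dots,Q(T)$. Bank $d$ has a rate $\rho_d>0$, a prime $p_d\in[2^{T\rho_d-1},2^{T\rho_d}]$, and an independent uniformly random vector $\mathbf f_d$ over $\mathbb Z_{p_d}$.

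**Compression.** For each $d$, a node stacks its carries for bank $d$ over the block. It adds their inner product with $\mathbf f_d$ to the incoming hashes, modulo $p_d$, and forwards the result. A node downstream of the whole bank thus obtains the hash of the stacked outputs $\mathbf q_d$. Up to a vanishing term, the rate on a link is at most
$$\sum_d\rho_d+(\log N)\,\mathbb E[\text{number of combiners whose span contains the link}].\tag{3}$$

**Decoding.** The banks act as virtual BSs, and the resulting region has the joint-decoding form of [1].

**Lemma 2.** A node that obtains all $D$ hashes can decode the messages if, for all nonempty $\mathcal S\subseteq[K]$ and all $\mathcal D\subseteq[D]$,
$$R(\mathcal S)<I(\mathbf x_{\mathcal S};\mathbf q_{\mathcal D}\mid\mathbf x_{\mathcal S^c},Q)+\sum_{d\notin\mathcal D}\big(\rho_d-H(\mathbf q_d\mid\mathbf x,Q)\big).\tag{4}$$

*Proof:* Fix $\eta>0$. Write $J_{\mathcal S,\mathcal D}$ for the mutual information in (4), and $h_d$ for the entropy.

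For each message tuple and bank $d$, list the integer sequences that have entries smaller than $p_d/2$ in magnitude and have probability at least $2^{-T(h_d+\eta)}$ given the codewords and the time-sharing sequence. This list has at most $2^{T(h_d+\eta)}$ members.

The decoder seeks a message tuple and one member of each list such that all hashes match and, for every $(\mathcal S,\mathcal D)$, the information density corresponding to $J_{\mathcal S,\mathcal D}$ is at least $T(J_{\mathcal S,\mathcal D}-\eta)$. The true values pass with probability tending to one, by the law of large numbers and because $p_d$ grows exponentially.

Consider a tuple that is wrong exactly on $\mathcal S$, with list members that are correct exactly on $\mathcal D$. The wrong codewords are independent of the true outputs. By Markov's inequality, they pass the $(\mathcal S,\mathcal D)$ test with probability at most $2^{-T(J_{\mathcal S,\mathcal D}-\eta)}$.

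Two distinct sequences with entries below $p_d/2$ in magnitude have equal hashes with probability $1/p_d$. So for $d\notin\mathcal D$, some wrong list member matches with probability at most $2\cdot2^{T(h_d+\eta-\rho_d)}$. The hash vectors are independent of one another and of the codewords and outputs, so these bounds multiply. A union bound over the $2^{TR(\mathcal S)}$ tuples completes the proof. ∎

Since (4) is strict, the vanishing term in (3) can be absorbed by slightly lowering the $\rho_d$. The dithers and the shared randomness can be fixed by averaging.

## V. Multihop C-RAN Architecture

A centralized receiver would use $K$ combiners that span the whole tree, at a cost of $K\log N$ bits per link. We replace them with short combiners.

**Lemma 3.** Give the BSs of a tree nonnegative weights with total at most $1$, and let $m\ge1$. The BSs can be partitioned into at most $2m+1$ groups so that each link lies in the span of at most one group, and that group has weight at most $1/m$.

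See Appendix A for a proof.

Call a schedule *admissible* if it has one bank of at most $K$ unit-norm combiners, and each link is spanned by at most $K/m$ of them in expectation.

**Lemma 4.** For every $\mathbf H$ and every ordering of the users, there is an admissible schedule with
$$I(\mathbf x_{[j]};\mathbf q\mid\mathbf x_{[j]^c},Q)\ge I_{[j]}-\tfrac j2\log(3m+3),\qquad j=1,\dots,K.$$

*Proof:* Put $\tilde{\mathbf x}=\mathbf x/\sqrt P$ and append $K$ dummy observations:
$$\begin{bmatrix}\mathbf y\\\mathbf 0\end{bmatrix}=\tilde{\mathbf H}\tilde{\mathbf x}+\tilde{\mathbf z},\qquad\tilde{\mathbf H}=\begin{bmatrix}\sqrt P\,\mathbf H\\\mathbf I\end{bmatrix},\qquad\tilde{\mathbf z}=\begin{bmatrix}\mathbf z\\-\tilde{\mathbf x}\end{bmatrix}.$$
Here $\tilde{\mathbf z}$ has identity covariance. Let $\tilde{\mathbf h}_j$ be the $j$th column of $\tilde{\mathbf H}$, and let $\nu_j>0$ be its distance from the linear span of the earlier columns. By Gram-Schmidt, $\sum_{i\le j}\log\nu_i=I_{[j]}$.

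We choose unit vectors $\mathbf a_1,\dots,\mathbf a_K\in\mathbb R^{L+K}$ in turn, keeping $\mathbf G_j=[\mathbf a_i^{\mathsf T}\tilde{\mathbf h}_k]_{i,k\le j}$ invertible. Since $\mathbf G_{j-1}$ is invertible, there is a unique vector
$$\mathbf g_j\in\tilde{\mathbf h}_j+\operatorname{span}(\tilde{\mathbf h}_1,\dots,\tilde{\mathbf h}_{j-1})$$
orthogonal to $\mathbf a_1,\dots,\mathbf a_{j-1}$. It satisfies $\|\mathbf g_j\|\ge\nu_j$.

Give coordinate $\ell$ the weight $g_{j,\ell}^2/\|\mathbf g_j\|^2$. Partition the BSs by Lemma 3, and let the dummy coordinates form one more group. Pick a group with probability equal to its weight, and call that weight $w$. Let $\mathbf a_j$ be the restriction of $\mathbf g_j$ to this group, scaled to unit norm.

A column operation gives $\det\mathbf G_j=(\mathbf a_j^{\mathsf T}\mathbf g_j)\det\mathbf G_{j-1}$, where $\mathbf a_j^{\mathsf T}\mathbf g_j=\sqrt w\,\|\mathbf g_j\|$. Given the earlier choices, $\mathbb E\log(1/w)$ is the entropy of a distribution on at most $2m+2$ points. Therefore
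$$\mathbb E\log|\det\mathbf G_j|\ge I_{[j]}-\tfrac j2\log(2m+2).\tag{5}$$

Let $Q$ record these choices. If $\mathbf a_j$ is supported on the BSs, use it as a combiner. Otherwise set $q_j=0$ and $e_j=0$. By Lemma 3, each step spans a given link with probability at most $1/m$, so the schedule is admissible.

Now fix $Q$ and subtract the contribution of $\mathbf x_{[j]^c}$ from $q_1,\dots,q_j$. What remains is $\mathbf G_j\tilde{\mathbf x}_{[j]}+\mathbf n$, where $n_i=\mathbf a_i^{\mathsf T}\tilde{\mathbf z}+e_i$ has second moment at most $3/2$. Hence
$$h(\mathbf G_j\tilde{\mathbf x}_{[j]}\mid\mathbf q,\mathbf x_{[j]^c})\le h(\mathbf n)\le\tfrac j2\log(2\pi e\cdot\tfrac32).$$
This step needs no independence between $\mathbf n$ and $\mathbf x$. The mutual information is thus at least $\log|\det\mathbf G_j|-\frac j2\log\frac32$. Averaging over $Q$ and applying (5) proves the lemma. ∎

**Theorem 1.** Let $L\ge4$, and let the fronthaul have a common bottleneck $C$. For all $K$, $P$ and $\mathbf H$, if $(R_1,\dots,R_K)$ satisfies (1), then the rates $\max\{R_k-\Delta,0\}$ are achievable, where
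$$\Delta=\frac12\log\frac{\log L}{\log\log L}+2.5 .$$
In particular, $p_{\rm scheme}(R-\Delta)\le p_{\rm optimal}(R)$ for every $R$ and every fading distribution.

*Proof:* We first reduce to a tree. Edmonds' theorem [17] states that a directed multigraph in which every node has $k$ edge-disjoint paths to a root contains $k$ edge-disjoint spanning trees directed toward that root. By scaling and compactness, the fronthaul contains spanning trees with weights $\beta_iC$, where $\sum_i\beta_i=1$, that together respect all link capacities. Let tree $i$ serve a fraction $\beta_i$ of the block. It then suffices to treat a tree in which every link has capacity $C$.

Users with $R_k\le\Delta$ stay silent, so assume that all $R_k>\Delta$. Set
$$\lambda=\log L,\qquad m=\frac{4\lambda}{\log\lambda},\qquad\Delta_0=\tfrac12\log(3m+3).$$
Since $(\log\lambda)/\lambda<0.54$, we have $\Delta_0<\frac12\log\frac\lambda{\log\lambda}+1.9<\Delta$.

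Let $\mathcal P$ be the set of $\mathbf v\in\mathbb R^K$ for which some admissible schedule satisfies $v(\mathcal S)\le I(\mathbf x_{\mathcal S};\mathbf q\mid\mathbf x_{\mathcal S^c},Q)$ for all $\mathcal S$. Mixtures of admissible schedules are admissible, so $\mathcal P$ is convex. It is also closed under decreasing coordinates.

We claim that $\mathbf R-\Delta_0\mathbf 1$ lies in the closure of $\mathcal P$. Otherwise some $\mathbf w\ge\mathbf 0$ satisfies $\mathbf w^{\mathsf T}(\mathbf R-\Delta_0\mathbf 1)>\sup_{\mathbf v\in\mathcal P}\mathbf w^{\mathsf T}\mathbf v$. Order the users so that $w_1\ge\dots\ge w_K\ge w_{K+1}\triangleq0$, and take the schedule of Lemma 4. Let $v_j=I(x_j;\mathbf q\mid\mathbf x_{[j]^c},Q)$. The chain rule and the independence of the inputs give $\mathbf v\in\mathcal P$. By Lemma 4 and (1),
$$\mathbf w^{\mathsf T}\mathbf v=\sum_j(w_j-w_{j+1})\,v([j])\ge\sum_j(w_j-w_{j+1})\big(R([j])-j\Delta_0\big)=\mathbf w^{\mathsf T}(\mathbf R-\Delta_0\mathbf 1),$$
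which is a contradiction. Since $\Delta>\Delta_0$, some admissible schedule satisfies (4) for $\mathcal D=\{1\}$ at the rates $R_k-\Delta$.

The remainders of this schedule use at most $K\lambda/m=\frac K4\log\lambda$ on each link. We may therefore take $\rho_1=C-\frac K4\log\lambda$. By (2), $H(\mathbf q\mid\mathbf x,Q)\le2.38K$. Since $(\log\lambda)/\sqrt\lambda<1.07$,
$$\tfrac14\log\lambda+2.38<\tfrac12\log\tfrac{\lambda}{\log\lambda}+2.44<\Delta .$$
Thus $\rho_1-H(\mathbf q\mid\mathbf x,Q)>C-K\Delta\ge\sum_k(R_k-\Delta)$, which gives (4) for $\mathcal D=\emptyset$. ∎

**Remark 1.** The same proof applies to BSs with several antennas. Each BS rounds its local inner product, and its weight is the sum over its antennas. The gap still depends only on the number of BSs.

## VI. Capacity Upper Bound

We now show that the cost of the remainders is inherent, even if the BSs exploit the codebooks. Let $\mathbf X$ be the $K\times T$ matrix of transmitted codewords. We reveal to the CP
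$$\mathbf V=\mathbf X+\sqrt\delta\,\mathbf W,$$
where $\mathbf W$ is an independent standard Gaussian matrix. The next lemma says that a message can add information to $\mathbf V$ only by also describing noise.

**Lemma 5.** Let $\mathbf Y_j=\mathbf H_j\mathbf X+\mathbf Z_j$ for $j\in[k]$, where $\|\mathbf H_j\|\le\sigma$. Let the $\mathbf Z_j$ be independent standard Gaussian matrices, independent of the finite-valued pair $(\mathbf X,A)$. Let $M$ be a finite-valued function of $(A,\mathbf Y_1,\dots,\mathbf Y_k)$. If $\delta\sigma^2k\le\frac12$, then
$$I(\mathbf X;M\mid\mathbf V,A)\le2\delta\sigma^2\Big(\sum_{j=1}^k\sqrt{I(\mathbf Z_j;M\mid\mathbf X,A,\mathbf Z_1,\dots,\mathbf Z_{j-1})}\Big)^2 .$$

See Appendix B for a proof.

**Theorem 2.** Suppose that a chain can be divided into $B\ge2$ cells of consecutive BSs, such that the rows of $\mathbf H$ in each cell form a matrix of norm at most $\sigma$. Let $c=C/K$. Every achievable rate tuple satisfies
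$$\frac{R([K])}K\le1+\frac12\log\Big(1+\frac{32\,\sigma^2BP\,c}{\ln B}\Big).$$

*Proof:* If $c<1$ the claim follows from (1), so assume $c\ge1$. Let $\mathbf Z_t$ be the noise of cell $t$, and let $M_t$ be the message leaving it. Pad the chain at both ends with cells of zero gain, so that $M_t$ is constant for $t\le0$ and $M_t=M_B$ for $t>B$. As in [14], define
$$a_i(t)=I(\mathbf Z_{t-i+1};M_t\mid\mathbf X,M_{t-i}),\qquad i\ge1 .$$
Given $(\mathbf X,M_{t-i})$, the pair $(\mathbf Z_{t-i+1},M_t)$ is independent of all earlier noises and messages. These may therefore be added to the conditioning without changing $a_i(t)$. The chain rule then gives
$$\sum_{i\ge1}a_i(t)\le H(M_t)\le TC.\tag{6}$$

Set $\delta=(\ln B)/(32\sigma^2Bc)$ and $k_0=\lfloor\sqrt B\rfloor$. Then $\delta\sigma^2k_0\le\frac12$. Write $J=I(\mathbf X;M_B\mid\mathbf V)$.

Fix $k\le k_0$ and a residue class modulo $k$. Reveal the messages $M_t$ with $t\in[2B]$ in that class. One of them equals $M_B$. Given $\mathbf X$, they form a Markov chain that is independent of $\mathbf V$. So the chain rule bounds $J$ by the sum of $I(\mathbf X;M_t\mid\mathbf V,M_{t-k})$ over the class. Summing over the $k$ classes and applying Lemma 5 with $A=M_{t-k}$, we obtain
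$$kJ\le2\delta\sigma^2\sum_{t=1}^{2B}\Big(\sum_{i=1}^k\sqrt{a_i(t)}\Big)^2 .$$

Divide by $k^2$ and sum over $k\le k_0$. Hardy's inequality states that $\sum_k\big(\frac1k\sum_{i\le k}b_i\big)^2\le4\sum_ib_i^2$. Together with (6), it yields
$$J\sum_{k=1}^{k_0}\frac1k\le16\,\delta\sigma^2B\,TC .$$
The harmonic sum is at least $\ln(k_0+1)\ge\frac12\ln B$. By the choice of $\delta$, it follows that $J\le TK$. Finally, Fano's inequality gives
$$TR([K])-o(T)\le I(\mathbf X;\mathbf V)+J\le\frac{TK}2\log\Big(1+\frac P\delta\Big)+TK .\qquad∎$$

**Theorem 3.** Let $B=\lfloor L/K\rfloor\ge4$. There is a chain with $K$ users and $L$ BSs whose symmetric capacity lies below the symmetric cut-set bound by at least
$$\frac12\log\frac{\log B}{\log\log B}-3.8 .$$
Consequently, for $K\le\sqrt L$, the worst-case gap per user is $\frac12\log\frac{\log L}{\log\log L}+O(1)$.

*Proof:* Let $\mathbf H$ consist of $B$ stacked $K\times K$ identity matrices, followed by zero rows if needed. Put $s=\log B/\log\log B$, $P=s/B$, and $c=\frac12\log(1+s)$. The symmetric rate $c$ satisfies (1). Since $B\ge4$, we have $c\le\log\log B$. Theorem 2 with $\sigma=1$ then gives
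$$R^*(\mathbf H)\le1+\tfrac12\log(1+32/\ln2)<3.8 .$$
For $K\le\sqrt L$, $\log B$ is within a constant factor of $\log L$, so the last claim follows from Theorem 1. ∎

## VII. Outage Capacity under Gaussian Fading

We now take a chain with i.i.d. $\mathcal N(0,1)$ gains, the fading law used in [3]. With $c=C/K$, define
$$\alpha=\min\Big\{1,\frac{2c}{\log L}\Big\},\qquad F=\min\big\{c,\tfrac12\log(1+\alpha LP)\big\},\qquad U=\min\big\{c,\tfrac12\log(1+LP)\big\}.$$

**Theorem 4.** For every $\epsilon>0$ there is a constant $c_0$ with the following property. As $L\to\infty$ with $K\le\sqrt L$, with probability tending to one over $\mathbf H$, and simultaneously for all $P$ and $C$:

(a) $R^*(\mathbf H)\le\min\{F+6,\ U+\epsilon\}$;

(b) the symmetric rate $\max\{F-\epsilon,0\}$ is achievable if $c\ge c_0$ or $P\ge L^{-1/2}$.

Hence, at any fixed outage probability in $(0,1)$, the symmetric outage capacity is within an absolute constant of $F$ for large $L$. For fixed $P$, it equals $U+o(1)$, uniformly in $C$.

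*Proof:* We use the following bound [18]. For $b\ge K$, all singular values of a $b\times K$ standard Gaussian matrix lie within $\sqrt K+\tau$ of $\sqrt b$, except with probability at most $2e^{-\tau^2/2}$. We apply it with $\tau=L^{1/4}$ to at most $L$ submatrices. Throughout, $L$ is large in terms of $\epsilon$ only.

**Converse.** Since $\|\mathbf H\|^2=(1+o(1))L$, (1) gives $R^*\le U+o(1)$. This also settles (a) when $\alpha=1$. If $\alpha<1$, use cells of $b=\lceil\sqrt L\rceil$ BSs, for which we may take $\sigma^2=9b$. Then
$$\frac{32\sigma^2Bc}{\ln B}=\Big(\frac{288}{\ln2}+o(1)\Big)\alpha L\le420\,\alpha L .$$
Since $1+\frac12\log420<6$, Theorem 2 and the bound $R^*\le c$ give $R^*\le F+6$.

**Segments.** Fix a small $\eta<1/16$, and let $m=\lceil(\log L)/\eta\rceil$. Divide the chain into $m$ *long* segments of $\lfloor(1-\eta)L/m\rfloor$ BSs, followed by $m$ *short* segments of $\lfloor\eta L/m\rfloor\ge\eta^2L/(2\log L)$ BSs. Any remaining BSs only forward. With high probability, each segment of $b$ BSs has a Gram matrix $\boldsymbol\Gamma$ with
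$$(1-\eta)b\,\mathbf I\preceq\boldsymbol\Gamma\preceq(1+\eta)b\,\mathbf I.\tag{7}$$
The same then holds for unions of segments.

**Matched filters.** On an interval of $b$ BSs made of whole segments, use as combiners the $K$ columns of $\mathbf H$, restricted to the interval and divided by $\sqrt{\eta b}$. By Lemma 1,
$$\sqrt{\eta b}\,\mathbf q=\boldsymbol\Gamma\mathbf x+\mathbf n,$$
where $\mathbf n$ is uncorrelated with $\mathbf x$ and has covariance at most $\boldsymbol\Gamma+\frac{\eta b}2\mathbf I\preceq(1+\eta)\boldsymbol\Gamma$. Adding this relation over disjoint intervals preserves its form. For Gaussian inputs, Gaussian noise is the worst among uncorrelated noises of a given covariance. So a bank that covers $b$ BSs in total satisfies
$$I(\mathbf x_{\mathcal S};\mathbf q\mid\mathbf x_{\mathcal S^c})\ge\tfrac{|\mathcal S|}2\log\big(1+(1-2\eta)bP\big).\tag{8}$$
By (2), each interval contributes at most $K\kappa$ to $H(\mathbf q\mid\mathbf x)$, where $\kappa=\frac12\log(2\pi e(2+1/\eta))$.

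**The scheme for $c\ge c_0$.** Choose $c_0\ge1$ so that
$$\eta c\ge2\kappa+\tfrac12\log(8c/\eta^2)\quad\text{for all }c\ge c_0.\tag{9}$$
Lower the power if necessary so that $F=\frac12\log(1+\alpha LP)$. Let $R=F+\frac12\log(1-8\eta)$, which is at most $c-\eta$. We may assume $R>0$.

Split the block into $m$ sub-blocks, each with its own code of symmetric rate $R$. Sub-block $i$ uses two banks.

- Bank 1 covers the $s=\lfloor(1-2\eta)\alpha m\rfloor$ long segments $i,\dots,i+s-1$, with indices modulo $m$. These form at most two intervals. Its hash rate is $\rho_1=\eta C$.
- Bank 2 covers short segment $i$. Its hash rate is $\rho_2=(1-\eta)C+3K\kappa$.

The last BS of short segment $i$ decodes sub-block $i$, and forwards the messages in place of the two hashes. Bank 1 thus supplies the array gain using few hash bits, which leaves room for its remainders. Bank 2 supplies the remaining bits.

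**Decoding conditions.** Since $\alpha m\ge1/\eta$, bank 1 covers at least $(1-5\eta)\alpha L$ BSs. Also $1/\log L\ge\alpha/(2c)$. Therefore (8) gives
$$I(\mathbf x_{\mathcal S};\mathbf q_1\mid\mathbf x_{\mathcal S^c})\ge|\mathcal S|\big(F+\tfrac12\log(1-7\eta)\big)>|\mathcal S|R,$$
$$I(\mathbf x_{\mathcal S};\mathbf q_2\mid\mathbf x_{\mathcal S^c})\ge|\mathcal S|\big(F-\tfrac12\log(8c/\eta^2)\big).$$
The first bound and $\rho_2\ge K\kappa$ give (4) for $\mathcal D=\{1,2\}$ and $\mathcal D=\{1\}$. The second bound and (9) give it for $\mathcal D=\{2\}$. For $\mathcal D=\emptyset$, the right side of (4) is at least $\rho_1+\rho_2-3K\kappa=C>KR$.

**Link rates.** Recall that $\log N\le\frac12\log L+1$, so $\alpha\log N\le(1+\eta)c$. A link in a long segment carries the first hash for every sub-block, and remainders for at most $s$ sub-blocks. Its rate is at most
$$\eta C+\tfrac smK\log N\le\eta C+(1-2\eta)(1+\eta)C\le C.$$
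On any later link, at most one sub-block has both hashes and remainders in transit. Each of the others needs either $\eta C$ or $KR$, and both are at most $C-\eta K$. Since $\eta m\ge\log L$, the rate is at most
$$C+\tfrac Km\big(3\kappa+\log N-\eta(m-1)\big)\le C.$$

**The scheme for $c<c_0$ and $P\ge L^{-1/2}$.** Use full power, omit bank 1, and take $\rho_2=C+K\kappa$ and $R=c-\eta$. By (8), a short segment alone provides more than $c_0$ bits per user, so (4) holds. The link rates are bounded as above. Taking $\eta$ small proves (b).

**Consequences.** Take $\epsilon=1$. Since $F<c_0$ whenever $c<c_0$, parts (a) and (b) place $R^*$ within $\max\{6,c_0\}$ of $F$.

Now fix $P$ and let $\epsilon$ be small. If $c\ge\frac{1-\epsilon}2\log L$, then $\alpha\ge1-\epsilon$. If $\epsilon\le c<\frac{1-\epsilon}2\log L$, then $\alpha LP\ge L^{1-\epsilon}$ for large $L$, so $F=U=c$. If $c<\epsilon$, then $U<\epsilon$. Thus $U-F\to0$ uniformly in $c$. ∎

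**Remark 2.** The achievability proof uses only (7), so it also covers the example of Section III. A BS that does not decode needs only its own channel gains.

**Remark 3.** The loss in Theorem 3 is not confined to bounded rates. If $c=\frac12\log(1+LP)$ and $\log\log L\le c\le\frac12\log L$, Theorem 4 puts the capacity $\frac12\log\frac{\log L}{c}+O(1)$ bits below the cut-set bound.

## VIII. Conclusions

For uplink C-RANs with a common bottleneck, the worst-case gap between the capacity and the cut-set bound is $\frac12\log\frac{\log L}{\log\log L}+O(1)$ bits per user. The BSs can attain it with scalar rounding and modular addition. Under Gaussian fading at fixed power, the gap on a chain vanishes.

Our results do not cover fronthauls with several distinct bottlenecks, such as the star or parallel stripes. Our decoder is also a joint decoder. It remains open whether an integer-forcing receiver can replace it without increasing the order of the gap.

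## Appendix

### A. Partitioning a Tree

We prove Lemma 3. Give the CP weight zero, and process the nodes from the leaves to the root. Each node passes to its parent a *pending* set, possibly empty, of weight at most $1/m$.

At node $v$, the items are $\{v\}$ and the nonempty pending sets of its children. If their total weight is at most $1/m$, pass on their union. Otherwise, repeatedly merge two items whose combined weight is at most $1/m$, until no such pair remains. Declare the resulting items to be groups, and pass on the empty set.

Suppose $b$ groups are created at $v$. Their total weight exceeds $b/(2m)$. For $b=1$ this holds because the total exceeds $1/m$. For $b\ge2$ it holds because every pair has weight above $1/m$. Hence fewer than $2m$ groups are created in this way, and the pending set at the root supplies at most one more.

The link from $v$ to its parent lies in the span of a group only if that group has members both inside and outside the subtree of $v$. Only the group containing the pending set of $v$ can have this property. Every group with at least two members has weight at most $1/m$. Removing the CP from its group cannot enlarge any span. ∎

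### B. Bounding $I(\mathbf X;M\mid\mathbf V,A)$

We prove Lemma 5. The claim does not depend on the unit of information, so we use nats. Stack the $k$ blocks into $\mathbf H$, $\mathbf Y$ and $\mathbf Z$. Let $\iota_j=I(\mathbf Z_j;M\mid\mathbf X,A,\mathbf Z_1,\dots,\mathbf Z_{j-1})$.

*Coupling the noise.* Talagrand's inequality [19] states that any law $\mu$ on Euclidean space can be coupled with the standard Gaussian law $\gamma$ so that the mean squared distance is at most $2D(\mu\|\gamma)$. For $j=1,\dots,k$ in turn, apply it with fresh randomness to the law of $\mathbf Z_j$ given $(\mathbf X,A,M,\mathbf Z_1,\dots,\mathbf Z_{j-1})$. This produces a standard Gaussian matrix $\mathbf G_j$ that is independent of these variables and of $\mathbf G_1,\dots,\mathbf G_{j-1}$, with $\mathbb E\|\mathbf Z_j-\mathbf G_j\|_F^2\le2\iota_j$.

The stack $\mathbf G$ is therefore standard Gaussian and independent of $(\mathbf X,A,M)$. With $\mathbf D=\mathbf Z-\mathbf G$, Minkowski's inequality gives
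$$\mathbb E\|\mathbf H^{\mathsf T}\mathbf D\|_F^2\le2\sigma^2\Big(\sum_j\sqrt{\iota_j}\Big)^2.\tag{10}$$

*Coupling the side information.* The value of $I(\mathbf X;M\mid\mathbf V,A)$ is the same for every standard Gaussian $\mathbf W$ that is independent of $(\mathbf X,A,M)$. In the spirit of [15], we may therefore correlate $\mathbf W$ with the noise. Take
$$\mathbf W=\sqrt\delta\,\mathbf H^{\mathsf T}\mathbf G+(\mathbf I-\delta\mathbf H^{\mathsf T}\mathbf H)^{1/2}\mathbf W',$$
where $\mathbf W'$ is standard Gaussian and independent of everything else. Put $\boldsymbol\Phi=\delta\mathbf H\mathbf H^{\mathsf T}$. Since $\|\mathbf H\|^2\le k\sigma^2$, we have $\boldsymbol\Phi\preceq\frac12\mathbf I$.

Because $M$ is a function of $(A,\mathbf Y)$,
$$H(M\mid\mathbf V,A)=h(\mathbf Y\mid\mathbf V,A)-h(\mathbf Y\mid\mathbf V,A,M)\le h(\mathbf Z-\sqrt\delta\,\mathbf H\mathbf W)-h(\mathbf Z\mid\mathbf W,\mathbf X,A,M),$$
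$$H(M\mid\mathbf X,\mathbf V,A)=H(M\mid\mathbf X,A)=h(\mathbf Z)-h(\mathbf Z\mid\mathbf X,A,M).$$
Subtracting,
$$I(\mathbf X;M\mid\mathbf V,A)\le h(\mathbf Z-\sqrt\delta\,\mathbf H\mathbf W)-h(\mathbf Z)+I(\mathbf Z;\mathbf W\mid\mathbf X,A,M).\tag{11}$$
By data processing, the last term is at most $I(\mathbf G;\mathbf W)=-\frac T2\ln\det(\mathbf I-\boldsymbol\Phi)$.

*Bounding the entropy.* Write $\mathbf Z-\sqrt\delta\,\mathbf H\mathbf W=\mathbf D+\mathbf U$, where
$$\mathbf U=(\mathbf I-\boldsymbol\Phi)\mathbf G-\sqrt\delta\,\mathbf H(\mathbf I-\delta\mathbf H^{\mathsf T}\mathbf H)^{1/2}\mathbf W'$$
has i.i.d. $\mathcal N(\mathbf 0,\mathbf I-\boldsymbol\Phi)$ columns. Bounding $h(\mathbf D+\mathbf U)$ by the cross-entropy against the law of $\mathbf U$ gives
$$h(\mathbf D+\mathbf U)-h(\mathbf Z)\le\tfrac T2\ln\det(\mathbf I-\boldsymbol\Phi)+\tfrac12\mathbb E\operatorname{tr}\big(\mathbf D^{\mathsf T}(\mathbf I-\boldsymbol\Phi)^{-1}\mathbf D\big)+\mathbb E\operatorname{tr}(\mathbf D^{\mathsf T}\mathbf G).$$
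Since $\mathbb E\|\mathbf Z\|_F^2=\mathbb E\|\mathbf G\|_F^2$, the last term equals $-\frac12\mathbb E\|\mathbf D\|_F^2$. The determinants cancel in (11), leaving
$$I(\mathbf X;M\mid\mathbf V,A)\le\tfrac12\mathbb E\operatorname{tr}\big(\mathbf D^{\mathsf T}\boldsymbol\Phi(\mathbf I-\boldsymbol\Phi)^{-1}\mathbf D\big)\le\delta\,\mathbb E\|\mathbf H^{\mathsf T}\mathbf D\|_F^2 .$$
Now (10) completes the proof. ∎
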